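\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\Zak}{\mathcal{Z}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Opk}{\mathfrak{Op}^A}
\newcommand{\Hper}{H_{\mathrm{per}}}
\newcommand{\heff}{h_{\mathrm{eff}}}
\newcommand{\piref}{\pi_{\mathrm{ref}}}
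\newcommand{\Piref}{\Pi_{\mathrm{ref}}}
\newcommand{\Cb}{\mathcal{C}^\infty_{\mathrm{b}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Short Proof of Adiabatic Decoupling\\ for the Magnetic Bloch Electron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Nittis and Lein showed that an isolated family of Bloch bands survives slowly varying electric and magnetic fields, constant magnetic fields included: it gives rise to an almost invariant subspace and an effective hamiltonian, accurate to all orders in the adiabatic parameter $\eps$. Their argument rests on a pseudodifferential calculus for equivariant operator-valued magnetic symbols. We give an elementary proof of the same theorem. A single recursion corrects the Wannier functions and their hopping matrix, and each of its steps inverts the same linear operator. The projection, the intertwining unitary and the effective hamiltonian are then given by closed formulas. The expansion in $\eps$ and the magnetic coupling $\lambda$ is an ordinary Taylor expansion in $(\eps,\eps\lambda)$.
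\end{abstract}

\section{Introduction}

An electron which moves through a crystal while slowly varying external fields are applied is described by the hamiltonian
\begin{equation}\label{H}
\hat H=\tfrac12\bigl(-i\nabla_x-\lambda A(\eps x)\bigr)^2+V_\Gamma(x)+\phi(\eps x)
\end{equation}
on $L^2(\R^d)$. The small parameter $\eps>0$ compares the lattice spacing with the length scale of the fields, and $\lambda\in[0,1]$ tunes the magnetic field separately. We write $\Gamma$ for the lattice, $\Gamma^*$ for its dual, $M$ and $M^*$ for their unit cells, and $\T^d=\R^d/\Gamma$.

\begin{assumption}[Periodic potential]\label{aV}
$V_\Gamma$ is real, $\Gamma$-periodic and infinitesimally bounded with respect to $-\Delta$.
\end{assumption}

This is the standing hypothesis of \cite{DL}. The condition $V_\Gamma\in L^1(M)$, offered there as a criterion for it, is not sufficient by itself. Remark~\ref{rough} extends our proof to integrable potentials for which \eqref{H} is defined as a form sum.

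\begin{assumption}[External fields]\label{aB}
The real functions $\phi$ and $B_{lj}=\partial_lA_j-\partial_jA_l$ belong to $\Cb(\R^d)$, the space of smooth functions all of whose derivatives are bounded. The vector potential $A$ is smooth and polynomially bounded.
\end{assumption}

Of $\hat H$ we only use that it is a selfadjoint extension of the expression \eqref{H} on $\mathcal C_0^\infty(\R^d)$.

The external fields destroy the periodicity, so one has to ask what remains of the Bloch bands of $\Hper=-\frac12\Delta+V_\Gamma$. Panati, Spohn and Teufel \cite{PST,Teufel} answered this for bounded $A$, and De Nittis and Lein \cite{DL} under Assumption~\ref{aB}. Each isolated family of bands decouples from the others up to errors $\Ord(\eps^\infty)$, and its dynamics is generated by a corrected Peierls substitution. This is the main result of \cite{DL}, restated below as Theorem~\ref{main}.

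The proof in \cite{DL} uses magnetic Weyl calculus \cite{MP}, a magnetic Calder\'on--Vaillancourt theorem and a two-parameter expansion of the Moyal product \cite{Lein}, all for equivariant operator-valued symbols. This calculus was later worked out in the monograph \cite{DLS}. Within it, one builds a Moyal projection from local Moyal resolvents, runs a second recursion for a Moyal unitary, and corrects both quantizations to obtain a true projection and a true unitary.

Our aim is to prove the theorem without any of this. We place a Wannier function with its magnetic phase at each site $\gamma\in\Gamma$, and let its shape depend smoothly on $\eps\gamma$ and on the pair $(\eps,\eps\lambda)$. Operators built in this way compose by absolutely convergent lattice sums. We then solve the single equation $\hat HW=W\hat h$ by comparing Taylor coefficients. Orthonormalizing $W$ gives an isometry $J$. The projection is $JJ^*$, the effective hamiltonian is $J^*\hat HJ$, and one Householder reflection extends $J$ to a unitary. Apart from Bloch--Floquet theory and textbook analysis, the only input is Panati's theorem on smooth Bloch frames \cite{Panati}, on which \cite{DL} relies as well.

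Most of these ingredients have a history. Wannier functions with magnetic phases are due to Luttinger \cite{Luttinger}, and formal expansions to all orders in a uniform field go back to Kohn \cite{Kohn} and Blount \cite{Blount}. For bands separated by true spectral gaps, rigorous constructions of magnetic Wannier bases and magnetic matrices were given by Nenciu \cite{Nenciu91,Nenciu02} and by Cornean, Iftimie and Purice \cite{CIP}. Solving an intertwining equation order by order is the method of Dimassi, Guillot and Ralston \cite{DGR} and of Belov, Dobrokhotov and Tudorovskiy \cite{BDT}, who work with ordinary pseudodifferential operators.

Two recent papers are close to ours in spirit. Cornean, Helffer and Purice \cite{CHP} treat locally isolated bands by magnetic frames. They need neither slow variation nor a trivial Bloch bundle, but their errors are of a fixed order in the field. Cornean, Peluso and Thorn \cite{CPT} construct an almost invariant projection to all orders by elementary means. They consider bounded hamiltonians on $\mathbb Z^2$ in a constant field, allow nontrivial topology, and leave the continuum case open. Our contribution is to combine Luttinger's functions with the intertwining equation so that the whole theorem of \cite{DL} follows in a few pages.

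\medskip\noindent
The paper is arranged as follows. \textbf{Section~\ref{s2}} sets up the lattice calculus and relates it to magnetic Weyl quantization. In \textbf{Section~\ref{s3}} we solve the intertwining equation. \textbf{Section~\ref{s4}} contains the main theorem, its proof, and the first-order correction for a single band.

\section{Rewriting the problem in terms of Wannier functions}\label{s2}

Throughout, $\K$ and $\K'$ are separable Hilbert spaces and $\jb z=(1+|z|^2)^{1/2}$. For operators, $\Ord(\eps^n)$ refers to the operator norm and is uniform in $\lambda\in[0,1]$.

\subsection{The Bloch--Floquet--Zak transform}

For $\Psi\in L^2(\R^d)$ and $\psi\in\ell^2(\Gamma,\K)$ we use the same letter for the two transforms
\[
(\Zak\Psi)(k,y)=\sum_{z\in y+\Gamma}e^{-ik\cdot z}\,\Psi(z),\qquad
(\Zak\psi)(k)=\sum_{z\in\Gamma}e^{-ik\cdot z}\,\psi(z).
\]
The second is $\Gamma^*$-periodic. The first takes values in $L^2(\T^d)$ and is \emph{equivariant}: $\Zak\Psi(k-\gamma^*)=\tau(\gamma^*)\Zak\Psi(k)$, where $\tau(\gamma^*)$ is multiplication by $e^{i\gamma^*\cdot y}$. With normalized measure on $M^*$, they are unitary onto the space $\mathcal H_\tau$ of locally square integrable equivariant functions and onto $L^2(M^*)\otimes\K$, respectively. Translation $S_\beta$ by $\beta\in\Gamma$ becomes $e^{-ik\cdot\beta}$, multiplication by $z$ becomes $i\nabla_k$, and $\Hper$ becomes
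\[
\Hper(k)=\tfrac12(-i\nabla_y+k)^2+V_\Gamma(y).
\]
This operator is selfadjoint on $H^2(\T^d)$ with compact resolvent \cite[Section~XIII.16]{RS}. Its eigenvalues, in increasing order and with multiplicity, are the bands $E_n(k)$.

Let $X$ be one of $L^2(\R^d)$, $H^2(\R^d)$, $\ell^2(\Gamma,\K')$. Call $g$ \emph{rapidly decaying} if $\jb z^mg\in X$ for all $m$. By Plancherel's theorem and Sobolev's lemma in $k$, the transform $\Zak$ is a topological isomorphism from the rapidly decaying functions onto the smooth equivariant (or periodic) functions of $k$ with values in $L^2(\T^d)$, $H^2(\T^d)$ or $\K'$, respectively.

\subsection{A calculus of field-dependent Wannier functions}

The field strength $\eps\lambda$ will be treated as an independent variable $\mu$. We write $\kappa=(\eps,\mu)\in[-1,1]^2$, and set $\kappa=(\eps,\eps\lambda)$ only when we pass to operators.

\begin{definition}[Profiles]
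A \emph{profile} $f\in\Prof(\K,X)$ is a smooth map $f:[-1,1]^2\times\R^d\to\B(\K,X)$ such that
\[
\sup_{\kappa,r}\bigl\|\jb z^m\,\partial_{\kappa,r}^b f(\kappa,r)\bigr\|_{\B(\K,X)}<\infty
\qquad\text{for all $m$ and all multi-indices $b$.}
\]
Its \emph{principal symbol} is $\sigma(f)(k,r)=\bigl(\Zak f(0,r)\bigr)(k)$.
\end{definition}

Thus a profile with $\K=\C^N$ is a row of $N$ rapidly decaying functions of $z$ which depend smoothly on parameters. We write $f=\Ord(\kappa^n)$ if $f=\sum_{|\alpha|=n}\kappa^\alpha f_\alpha$ with profiles $f_\alpha$. By Taylor's formula, this holds exactly when the Taylor coefficients of $f$ at $\kappa=0$ vanish below order $n$. In particular, $f=\Ord(\kappa)$ if and only if $\sigma(f)=0$.

Profiles form a Fr\'echet space, so \emph{Borel's lemma} applies: every formal series $\sum_\alpha\kappa^\alpha f_\alpha$ with $\kappa$-independent profiles $f_\alpha$ is the Taylor series of a profile. One takes $\sum_\alpha\theta(\kappa/\delta_\alpha)\kappa^\alpha f_\alpha$, where $\theta$ is a cutoff equal to $1$ near $0$ and $\delta_\alpha\to0$ fast enough.

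Let $\Lambda(x,x')$ be the line integral of $\lambda A(\eps\,\cdot)$ along the segment from $x'$ to $x$. On $L^2(\R^d)$ and on $\ell^2(\Gamma,\K')$ we have the unitary operators
\[
(T_\gamma g)(x)=e^{i\Lambda(x,\gamma)}g(x-\gamma),\qquad\gamma\in\Gamma .
\]
We quantize a profile by placing a copy of it at every lattice site:
\begin{equation}\label{Op}
\Op(f)\psi=\sum_{\gamma\in\Gamma}T_\gamma\,f(\kappa,\eps\gamma)\,\psi(\gamma),\qquad\psi\in\ell^2(\Gamma,\K).
\end{equation}
Profiles with values in $H^2$ are quantized as operators into $L^2$. The identity on $\ell^2(\Gamma,\K)$ is the quantization of the profile $1$, which is the identity at $z=0$ and vanishes elsewhere.

\begin{lemma}[Rules of calculus]\label{calc}
Each $\Op(f)$ is bounded uniformly in $\eps$ and $\lambda$. Hence $f=\Ord(\kappa^n)$ implies $\Op(f)=\Ord(\eps^n)$. Moreover, there are three operations on profiles such that
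\begin{align*}
\Op(f)\,\Op(g)&=\Op(f\star g),&\sigma(f\star g)&=\sigma(f)\,\sigma(g),\\
\Op(f)^*\,\Op(g)&=\Op\bigl((f|g)\bigr),&\sigma\bigl((f|g)\bigr)&=\sigma(f)^*\sigma(g),\\
\hat H\,\Op(f)&=\Op(\mathsf Hf),&\sigma(\mathsf Hf)&=\bigl(\Hper(k)+\phi(r)\bigr)\sigma(f).
\end{align*}
In the first line $g$ is lattice-valued and $f\star g$ has the same target as $f$. In the second, $f$ and $g$ have a common target and $(f|g)$ is lattice-valued. In the third, $f$ is $H^2$-valued, $\mathsf Hf$ is $L^2$-valued, and $\Op(f)$ maps into the domain of $\hat H$. All three operations are additive in each argument and commute with multiplication by $\kappa^\alpha$, so orders in $\kappa$ add.
\end{lemma}

\begin{proof}
The sum $\sum_\gamma\jb{x-\gamma}^{-2d}$ is bounded in $x$. The Cauchy--Schwarz inequality therefore gives
\[
\Bigl\|\sum_\gamma T_\gamma g_\gamma\Bigr\|^2\le C\sum_\gamma\|\jb z^dg_\gamma\|^2,
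\]
which proves the first claim.

\emph{Products.} By Stokes' theorem, for $\beta,\gamma\in\Gamma$,
\[
\Lambda(\gamma+z,\gamma+\beta)+\Lambda(\gamma+\beta,\gamma)-\Lambda(\gamma+z,\gamma)=\Phi_\beta(\kappa,\eps\gamma,z),
\]
where
\[
\Phi_\beta(\kappa,r,z)=\mu\sum_{l,j}\beta_lz_j\int_0^1\dd s\int_0^{1-s}\dd s'\,B_{lj}\bigl(r+\eps(s\beta+s'z)\bigr)
\]
is the flux through a triangle. If we put $f^\beta(\kappa,r)=e^{i\Phi_\beta(\kappa,r,\cdot)}S_\beta f(\kappa,r+\eps\beta)$, this says
\begin{equation}\label{shift}
e^{i\Lambda(\gamma+\beta,\gamma)}\,T_{\gamma+\beta}\,f(\kappa,\eps\gamma+\eps\beta)=T_\gamma\,f^\beta(\kappa,\eps\gamma).
\end{equation}
Let $g(\beta)$ denote the value of a lattice-valued profile at the site $\beta$. Suppressing $(\kappa,r)$, define
\begin{equation}\label{prod}
f\star g=\sum_{\beta\in\Gamma}f^\beta g(\beta),\qquad(f|g)(\beta)=(f^\beta)^*g .
\end{equation}
Every derivative of $\Phi_\beta$ in $(\kappa,r,z)$ is bounded by a polynomial in $|\beta|$ and $|z-\beta|$, uniformly in $(\kappa,r)$. The decay of $f$ absorbs the powers of $|z-\beta|$. So $f^\beta$ is smooth in norm and
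\[
\bigl\|\jb{z-\beta}^m\,\partial^b_{\kappa,r}f^\beta\bigr\|\le C_{m,b}\,\jb\beta^{n_b},
\]
with an exponent $n_b$ that does not depend on $m$. Since $\jb z\le2\jb{z-\beta}\jb\beta$ and $g(\beta)$ decays rapidly with all its derivatives, $f\star g$ is a profile. Since $\jb\beta\le2\jb{z-\beta}\jb z$, so is $(f|g)$.

It suffices to check the operator identities on $\psi$ supported at one site $\gamma$. If $g$ is lattice-valued, then $\Op(g)\psi$ has the value $e^{i\Lambda(\gamma+\beta,\gamma)}g(\beta)\psi(\gamma)$ at $\gamma+\beta$, and \eqref{shift} gives the first identity. For the second, the value of $\Op(f)^*\Op(g)\psi$ at $\gamma+\beta$ is
\[
\bigl(T_{\gamma+\beta}f(\kappa,\eps\gamma+\eps\beta)\bigr)^*\,T_\gamma\,g(\kappa,\eps\gamma)\psi(\gamma)
=e^{i\Lambda(\gamma+\beta,\gamma)}\,(f|g)(\beta)\,\psi(\gamma),
\]
again by \eqref{shift}. At $\kappa=0$ we have $f^\beta=S_\beta f$. Then \eqref{prod} are convolutions, which $\Zak$ turns into pointwise products.

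\emph{The hamiltonian.} Differentiating the line integral gives
\[
\lambda A(\eps x)-\nabla_x\Lambda(x,\gamma)=a(\kappa,\eps\gamma,x-\gamma),\qquad
a_j(\kappa,r,z)=\mu\sum_lz_l\int_0^1\dd s\,s\,B_{lj}(r+\eps sz).
\]
Hence, for $g\in\mathcal C_0^\infty(\R^d)$,
\begin{equation}\label{local}
\hat H\,T_\gamma g=T_\gamma H_{\kappa,\eps\gamma}\,g,\qquad
H_{\kappa,r}=\tfrac12\bigl(-i\nabla_z-a(\kappa,r,z)\bigr)^2+V_\Gamma(z)+\phi(r+\eps z).
\end{equation}
The difference $H_{\kappa,r}-\Hper$ is a first-order differential operator. All derivatives of its coefficients are polynomially bounded in $z$, uniformly in $(\kappa,r)$. Thus $(\mathsf Hf)(\kappa,r):=H_{\kappa,r}f(\kappa,r)$ is a profile, and its principal symbol is as stated because $H_{0,r}=\Hper+\phi(r)$. As $\hat H$ is closed, \eqref{local} extends to rapidly decaying $g\in H^2$. This proves the third identity for finitely supported $\psi$, and closedness extends it to all $\psi$.
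\end{proof}

Call a family of operators $F$, defined for small $\eps$, \emph{regular with principal symbol $\sigma(f)$} if $F=\Op(f)+\Ord(\eps^\infty)$ for a profile $f$. By Lemma~\ref{calc}, sums and products $FG$, $F^*G$ of regular operators are regular.

\begin{lemma}[Powers]\label{powers}
Let $G$ be regular on $\ell^2(\Gamma,\C^N)$ with principal symbol $1$. Then $G=1+\Ord(\eps)$. For $\nu\in\R$ and small $\eps$, the power $G^\nu$ defined by the binomial series is regular with principal symbol $1$.
\end{lemma}

\begin{proof}
We have $G=1+\Op(q)+\Ord(\eps^\infty)$ with $q=\Ord(\kappa)$. Hence
\[
G^\nu=\Op\Bigl(\sum_{n<m}\tbinom\nu n\,q^{\star n}\Bigr)+\Ord(\eps^m)\qquad\text{for every }m .
\]
Since $q^{\star n}=\Ord(\kappa^n)$, Borel's lemma gives one profile which differs from the $m$th partial sum by $\Ord(\kappa^m)$ for every $m$.
\end{proof}

\subsection{Translation into magnetic Weyl symbols}

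This subsection only serves to state the result in the language of \cite{DL}. There, $\Opk$ is the Weyl quantization in the operators $\mathsf R=i\eps\nabla_k$ and $k-\lambda A(\mathsf R)$, and $\sharp^B$ is the product of symbols which represents composition. After an inverse Fourier transform in $k$, the two operators become $\eps x$ and $-i\nabla_x-\lambda A(\eps x)$. The symbol $e^{-ik\cdot z}c(r)$ then acts as
\begin{equation}\label{weyl}
\psi\longmapsto e^{i\Lambda(x,x-z)}\,c\bigl(\eps(x-z/2)\bigr)\,\psi(x-z).
\end{equation}
This is just the definition of magnetic Weyl quantization \cite{MP}.

We call a symbol $p(k,r)$ \emph{semiclassical} if it has an asymptotic expansion
\begin{equation}\label{exp}
p\asymp\sum_{n\ge0}\eps^np_n,\qquad p_n=\sum_{l=0}^n\lambda^l\,p_{(n,l)},
\end{equation}
in $\Cb(\R^d_k\times\R^d_r)$ with respect to the operator norm, uniformly in $\lambda$.\footnote{In the notation of \cite{DL} such symbols belong to $\mathrm A\mathcal S^0_0$. The theorem there writes $\mathrm A\mathcal S^0$. This has to be read with weight $\rho=0$, because a periodic symbol in $\mathcal S^0_1$ cannot depend on $k$.} For a profile $f$ with values in $L^2(\R^d)$ or $\ell^2(\Gamma,\K')$, put
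\[
f^{\mathrm W}(k,r)=\sum_z e^{-ik\cdot z}\,f(\kappa,r-\eps z/2)(z).
\]
In the first case the sum runs over $y+\Gamma$ and defines a function of $y\in\T^d$. In the second it runs over $\Gamma$.

\begin{lemma}[Weyl symbol of a profile]\label{dict}
The symbol $f^{\mathrm W}$ is equivariant or periodic, respectively. It is semiclassical with leading term $\sigma(f)$, and $\Opk(f^{\mathrm W})=\Zak\,\Op(f)\,\Zak^{-1}$.
\end{lemma}

\begin{proof}
We claim that the term with $z\in\beta+M$ has norm $\Ord(\jb\beta^{-m})$ for every $m$. This is clear for lattice-valued $f$. Otherwise take a unit vector $e\in\K$. Sobolev's lemma in the variable $r$ gives, for almost all $z\in\beta+M$ and a fixed radius $\rho_0$,
\[
\bigl|\bigl(f(\kappa,r-\eps z/2)e\bigr)(z)\bigr|^2\le C\sum_{|b|\le d}\int_{|\rho|\le\rho_0}\dd\rho\,\bigl|\bigl(\partial_r^bf(\kappa,r-\eps\beta/2+\rho)e\bigr)(z)\bigr|^2 .
\]
Integration over $z\in\beta+M$ proves the claim. Derivatives in $(\kappa,k,r)$ only produce powers of $z$ and derivatives of $f$. So $f^{\mathrm W}$ is smooth in $(\kappa,k,r)$ with bounded derivatives. Taylor's formula in $\kappa$ yields \eqref{exp}, because $\kappa^\alpha=\eps^{|\alpha|}\lambda^{\alpha_2}$.

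Finally, $\Zak\psi$ and $(\Zak\Psi)(\cdot,y)$ are the Fourier transforms of measures carried by $\Gamma$ and $y+\Gamma$. Apply \eqref{weyl} term by term. For $x-z=\gamma$, the function $c(r)=f(\kappa,r-\eps z/2)(z)$ takes the value $f(\kappa,\eps\gamma)(x-\gamma)$ at $r=\eps(x-z/2)$. We obtain exactly \eqref{Op}.
\end{proof}

\section{The magnetic Bloch electron as an intertwining problem}\label{s3}

\subsection{The relevant bands}

\begin{assumption}[Gap condition]\label{aG}
There is a set $\mathcal I$ of $N$ consecutive band indices and a constant $C_g>0$ such that $|E_n(k)-E_j(k)|\ge C_g$ for all $k$, all $n\in\mathcal I$ and all $j\notin\mathcal I$.
\end{assumption}

The relevant bands may cross each other, and their ranges may overlap those of other bands. Let $\pi_0(k)$ be their spectral projection. As a map from $H^2(\T^d)$ to $L^2(\T^d)$, the operator $\Hper(k)$ is a polynomial in $k$. Riesz' formula, with a contour that is locally independent of $k$, thus shows that $\pi_0$ is smooth with values in $\B(L^2(\T^d),H^2(\T^d))$.

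A \emph{smooth frame} is a smooth equivariant family of isometries $\varphi(k):\C^N\to L^2(\T^d)$ with $\varphi\varphi^*=\pi_0$. Panati \cite{Panati} proved that for $d\le3$ such a frame exists for every smooth family of rank $N$ projections which satisfies $\pi_0(k-\gamma^*)=\tau(\gamma^*)\pi_0(k)\tau(\gamma^*)^{-1}$ and $\pi_0(-k)=\overline{\pi_0(k)}$. Both relations hold here, the second because $V_\Gamma$ is real. In higher dimensions we make the same hypothesis as \cite{DL}.

\begin{assumption}[Smooth frame]\label{aF}
If $d\ge4$, a smooth frame exists.
\end{assumption}

Fix a frame. Since $\varphi=\pi_0\varphi$, it is smooth with values in $H^2(\T^d)$. The hermitian matrix $E=\varphi^*\Hper(k)\varphi$ is smooth and periodic, has the eigenvalues $E_n(k)$, $n\in\mathcal I$, and satisfies
\begin{equation}\label{zero}
\Hper(k)\,\varphi(k)=\varphi(k)\,E(k).
\end{equation}
Define $\kappa$-independent profiles $w_0\in\Prof(\C^N,H^2)$ and $h_0\in\Prof(\C^N,\ell^2(\Gamma,\C^N))$ by
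\[
\sigma(w_0)=\varphi(k),\qquad\sigma(h_0)=E(k)+\phi(r).
\]
These are the Wannier functions and their hopping matrix, shifted by the local electric potential.

\subsection{The linearized equation}

The gap enters the recursion only through the following lemma, which is insensitive to crossings within the family.

\begin{lemma}\label{lin}
For every $\kappa$-independent $F\in\Prof(\C^N,L^2)$ there are $\kappa$-independent profiles $f\in\Prof(\C^N,H^2)$ and $g\in\Prof(\C^N,\ell^2(\Gamma,\C^N))$ such that
\[
\Hper(k)\,\sigma(f)-\sigma(f)\,E-\varphi\,\sigma(g)=\sigma(F).
\]
\end{lemma}

\begin{proof}
Consider the Sylvester operator
\[
L(k)\,\xi=\bigl(\Hper(k)+i\pi_0(k)\bigr)\xi-\xi E(k)
\]
from $\B(\C^N,H^2(\T^d))$ to $\B(\C^N,L^2(\T^d))$. Fix $k$ and choose an eigenbasis of $E(k)$. Then $L(k)$ acts on the columns of $\xi$ as $\Hper(k)+i\pi_0(k)-E_n(k)$, $n\in\mathcal I$. On the range of $\pi_0(k)$ the spectrum of this operator has imaginary part $1$. On the orthogonal complement it has distance at least $C_g$ from $0$. So $L(k)$ is invertible.

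Since $L$ is smooth in $k$, so is $L^{-1}$, and it preserves equivariance. Put $\sigma(f)=L^{-1}\sigma(F)$ and $\sigma(g)=-i\varphi^*\sigma(f)$. The equation holds because $\varphi\varphi^*=\pi_0$. The maps $\sigma(F)\mapsto\sigma(f),\sigma(g)$ do not depend on $r$ and are continuous in the $\mathcal C^\infty$ topology in $k$. Hence $f$ and $g$ are profiles.
\end{proof}

\subsection{Switching on the external fields}

\begin{proposition}[Corrected Wannier functions]\label{inter}
There are profiles $w\in\Prof(\C^N,H^2)$ and $h\in\Prof(\C^N,\ell^2(\Gamma,\C^N))$, equal to $w_0$ and $h_0$ at $\kappa=0$, such that
\[
\hat H\,\Op(w)=\Op(w)\,\Op(h)+\Ord(\eps^\infty).
\]
\end{proposition}

\begin{proof}
We construct polynomials $w^{(n)}=\sum_{|\alpha|\le n}\kappa^\alpha w_\alpha$ and $h^{(n)}=\sum_{|\alpha|\le n}\kappa^\alpha h_\alpha$ with $\kappa$-independent coefficients such that the defect
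\[
R^{(n)}=\mathsf Hw^{(n)}-w^{(n)}\star h^{(n)}
\]
is $\Ord(\kappa^{n+1})$. For $n=0$ this holds because $\sigma(R^{(0)})=0$ by \eqref{zero}. Let $n\ge1$, and suppose that $R^{(n-1)}=\sum_{|\alpha|=n}\kappa^\alpha R_\alpha+\Ord(\kappa^{n+1})$ with $\kappa$-independent $R_\alpha$. Since orders add,
\[
R^{(n)}=\sum_{|\alpha|=n}\kappa^\alpha\bigl(R_\alpha+\mathsf Hw_\alpha-w_\alpha\star h_0-w_0\star h_\alpha\bigr)+\Ord(\kappa^{n+1}).
\]
The scalar $\phi(r)$ cancels from the principal symbol of the bracket, which is
\begin{equation}\label{rec}
\sigma(R_\alpha)+\Hper(k)\,\sigma(w_\alpha)-\sigma(w_\alpha)\,E-\varphi\,\sigma(h_\alpha).
\end{equation}
Lemma~\ref{lin} provides $w_\alpha$ and $h_\alpha$ for which this vanishes. The bracket is then $\Ord(\kappa)$, and the induction is complete.

By Borel's lemma there are profiles $w$ and $h$ with these Taylor coefficients. For every $n$ we have $\mathsf Hw-w\star h=R^{(n)}+\Ord(\kappa^{n+1})=\Ord(\kappa^{n+1})$. Now apply Lemma~\ref{calc}.
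\end{proof}

\section{Construction of the effective quantum dynamics}\label{s4}

\subsection{Decoupling to all orders}

Fix any isometry $\chi:\C^N\to L^2(\T^d)$ and identify $\C^N$ with its range. Put $\piref=\chi\chi^*$ and $\Piref=\mathrm{id}\otimes\piref$. Let $\hat H^\Zak=\Zak\hat H\Zak^{-1}$, whose symbol is $H^\Zak(k,r)=\Hper(k)+\phi(r)$.

\begin{theorem}[De Nittis and Lein]\label{main}
Let Assumptions~\ref{aV}, \ref{aB}, \ref{aG} and~\ref{aF} hold. For all sufficiently small $\eps$ and all $\lambda\in[0,1]$ there are
\begin{enumerate}
\item[(i)] an orthogonal projection $\Pi$ on $\mathcal H_\tau$ with range in the domain of $\hat H^\Zak$,
\item[(ii)] a unitary $U:\mathcal H_\tau\to L^2(M^*)\otimes L^2(\T^d)$ with $U\Pi U^*=\Piref$, and
\item[(iii)] a bounded selfadjoint operator $\Opk(\heff)$ on $L^2(M^*)\otimes\C^N$
\end{enumerate}
such that, uniformly in $\lambda$ and $s\in\R$,
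\begin{align}
\bigl\|[\hat H^\Zak,\Pi]\bigr\|&=\Ord(\eps^\infty),\label{comm}\\
\bigl\|\bigl(e^{-is\hat H^\Zak}-U^*e^{-is\Opk(\heff)}U\bigr)\Pi\bigr\|&=\Ord(\eps^\infty|s|).\label{dyn}
\end{align}
Moreover, $U=\Opk(u)+\Ord(\eps^\infty)$ for a symbol $u$ with $u(k-\gamma^*,r)=u(k,r)\tau(\gamma^*)^{-1}$, and $\heff$ is the $\Gamma^*$-periodic symbol
\begin{equation}\label{heff}
\heff=\piref\,u\,\sharp^BH^\Zak\,\sharp^Bu^*\,\piref .
\end{equation}
Both $u$ and $\heff$ have expansions \eqref{exp} in $\eps$ and $\lambda$, and each coefficient can be computed in finitely many steps. The leading terms satisfy $u_0^*\chi=\varphi$ and $h_{\mathrm{eff},0}=E(k)+\phi(r)$.
\end{theorem}

The proof consists of turning $\Op(w)$ first into an isometry and then into a unitary.

\begin{proposition}[Intertwining isometry]\label{iso}
There are an isometry $J:\ell^2(\Gamma,\C^N)\to L^2(\R^d)$ with range in the domain of $\hat H$, and a profile $\omega\in\Prof(\C^N,H^2)$ with $\sigma(\omega)=\varphi$, such that $J=\Op(\omega)+\Ord(\eps^\infty)$ and
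\begin{equation}\label{HJ}
\hat HJ=J\hat h+\Ord(\eps^\infty),\qquad\text{where }\hat h:=\Op(\omega)^*\hat H\,\Op(\omega)=\Op\bigl((\omega|\mathsf H\omega)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $W=\Op(w)$. The Gram operator $G=W^*W$ is regular with principal symbol $\varphi^*\varphi=1$. By Lemma~\ref{powers}, $G^{-1/2}=\Op(g)+\Ord(\eps^\infty)$ with $\sigma(g)=1$. Set
\[
J=WG^{-1/2},\qquad\omega=w\star g .
\]
Then $J^*J=1$. As $W$ and $\hat HW$ are uniformly bounded, both $J-\Op(\omega)$ and $\hat H(J-\Op(\omega))$ are $\Ord(\eps^\infty)$. Hence $J^*\hat HJ=\hat h+\Ord(\eps^\infty)$. On the other hand, Proposition~\ref{inter} gives $\hat HJ=J\,G^{1/2}\Op(h)G^{-1/2}+\Ord(\eps^\infty)$. Applying $J^*$, we find
\begin{equation}\label{sim}
\hat h=G^{1/2}\,\Op(h)\,G^{-1/2}+\Ord(\eps^\infty),
\end{equation}
and \eqref{HJ} follows.
\end{proof}

Any unitary extension of $J$ would give \eqref{comm} and \eqref{dyn}. To obtain one which has a symbol, we use the block form of Householder's reflection, familiar from numerical linear algebra \cite{SB}. We let $\chi$ act on sequences site by site.

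\begin{proposition}[Unitary extension]\label{uni}
There is a unitary $\mathcal V:\ell^2(\Gamma,L^2(\T^d))\to L^2(\R^d)$ with $\mathcal V\chi=J$, and a profile $v$ with $v\chi=\omega$ and $\mathcal V=\Op(v)+\Ord(\eps^\infty)$.
\end{proposition}

\begin{proof}
Let $\iota$ be a unitary from $L^2(\T^d)$ onto the subspace $L^2(M)$ of $L^2(\R^d)$, regarded as a constant profile. The cells $\gamma+M$ tile $\R^d$, so $\Op(\iota)$ is unitary and $I=\Op(\iota)\chi$ is an isometry.

The entries of the matrix $\varphi^*\sigma(\iota\chi)$ are the scalar products in $L^2(M)$ of the columns of $e^{ik\cdot y}\varphi(k)$ with those of $\iota\chi$. As $k$ varies, the former columns range over a compact set. An orthonormal sequence tends weakly to $0$, uniformly on compact sets. We can therefore choose $\iota$ so that $\|\varphi^*\sigma(\iota\chi)\|\le\frac12$ for all $k$.

Then $\Theta=1-J^*I$ is regular, and its principal symbol is an invertible matrix that depends only on $k$. Let $Y$ be the quantization of a profile whose principal symbol is the inverse matrix. By Lemma~\ref{powers}, $Y\Theta$ and $\Theta Y$ are invertible and $\Theta^{-1}=Y(\Theta Y)^{-1}$ is regular. Now put
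\[
D=I-J,\qquad Q=1-D\,\Theta^{-1}D^* .
\]
Since $I$ and $J$ are isometries, $D^*I=\Theta$ and $D^*D=\Theta+\Theta^*$. The first relation gives $QI=J$. The second gives
\[
Q^*Q=1-D\bigl(\Theta^{-1}+(\Theta^*)^{-1}-(\Theta^*)^{-1}(\Theta+\Theta^*)\Theta^{-1}\bigr)D^*=1,
\]
and in the same way $QQ^*=1$. Thus
\[
\mathcal V=Q\,\Op(\iota)=\Op(\iota)-D\,\Theta^{-1}\bigl(D^*\Op(\iota)\bigr)
\]
is unitary and regular, and $\mathcal V\chi=J$. If $v'$ is a profile for $\mathcal V$, then so is $v=v'(1-\piref)+\omega\chi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define
\[
\Pi=\Zak JJ^*\Zak^{-1},\qquad U=\Zak\,\mathcal V^*\Zak^{-1},\qquad u=(v^{\mathrm W})^*,\qquad\heff=(\omega|\mathsf H\omega)^{\mathrm W}.
\]
Properties (i) and (ii) follow from Propositions~\ref{iso} and~\ref{uni}. By Lemma~\ref{dict}, $\Opk(\heff)=\Zak\hat h\Zak^{-1}$, and $\hat h$ is bounded and selfadjoint by its definition in \eqref{HJ}. This is (iii).

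From \eqref{HJ} we get $\hat HJJ^*=J\hat hJ^*+\Ord(\eps^\infty)$. Taking adjoints shows that $JJ^*\hat H$ has the same form on the domain of $\hat H$, which proves \eqref{comm}. Next, Duhamel's formula reads
\[
e^{-is\hat H}J-Je^{-is\hat h}=-i\int_0^s\dd s'\,e^{-i(s-s')\hat H}\,(\hat HJ-J\hat h)\,e^{-is'\hat h}.
\]
The right-hand side is $\Ord(\eps^\infty|s|)$. Multiplying by $J^*$ from the right gives \eqref{dyn}, because $\mathcal V^*J=\chi$ and $\mathcal V\chi=J$.

Weyl quantization commutes with adjoints, so Lemma~\ref{dict} gives $U=\Opk(u)+\Ord(\eps^\infty)$, the equivariance, the expansions and their leading terms. Each coefficient involves finitely many steps of the recursion \eqref{rec} and finitely many terms of the series in Lemma~\ref{powers}.

Finally, $u^*\chi=\omega^{\mathrm W}$, so the definition of $\hat h$ says that the two sides of \eqref{heff} have the same quantization. By \eqref{weyl}, their $\beta$th Fourier coefficients then agree at $r=\eps\beta/2$. The same argument applies after translating $A$, $\phi$ and all profiles by an arbitrary vector in the variable $r$, since \eqref{prod}, $\mathsf H$ and $\sharp^B$ commute with such translations. Hence \eqref{heff} holds at every $r$.
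\end{proof}

\begin{remark}[Integrable potentials]\label{rough}
Suppose only that $V_\Gamma\in L^1(M)$ and that its negative part is form bounded with respect to $-\frac12\Delta$ with relative bound less than $1$. Define all hamiltonians as form sums. Replace $H^2(\R^d)$ and $H^2(\T^d)$ by the domains of $\Hper$ and $\Hper(0)$ with their graph norms.

Smooth functions of compact support are a form core \cite{Simon}. So each operator domain consists of those elements of the form domain on which the differential expression yields an $L^2$ function. It follows that the two new spaces embed into $H^1$ and are stable under multiplication by $\Cb$ functions, with the usual Leibniz rule. It also follows that the domain of $\Hper(k)$ does not depend on $k$, and that \eqref{local} holds for rapidly decaying $g$ in the domain of $\Hper$. Nothing else about $H^2$ was used, so Theorem~\ref{main} holds with the same proof.
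\end{remark}

\subsection{A single band: the Peierls substitution and its first correction}

To illustrate the recursion, we recover the formula of \cite{PST,DL}. Repeated indices are summed, and $\partial_l$ denotes $\partial_{r_l}$ on $\phi$ and $\partial_{k_l}$ otherwise.

\begin{corollary}
If $N=1$, then $h_{\mathrm{eff},0}=E+\phi$ and
\[
h_{\mathrm{eff},1}=\bigl(\partial_l\phi-\lambda B_{lj}\,\partial_jE\bigr)\mathcal A_l-\lambda B_{lj}\,\mathcal M_{lj},
\]
where $\mathcal A_l=i\langle\varphi,\partial_l\varphi\rangle$ and $\mathcal M_{lj}=\mathrm{Re}\,\frac i2\bigl\langle\partial_l\varphi,(\Hper(k)-E)\,\partial_j\varphi\bigr\rangle$.
\end{corollary}

\begin{proof}
Scalar principal symbols commute, so $[G^{1/2}-1,\Op(h)]=\Ord(\eps^2)$. By \eqref{sim}, the profile $f=(\omega|\mathsf H\omega)-h$ then satisfies $\Op(f)=\Ord(\eps^2)$. We have $\|f(\kappa,\eps\gamma)\|\le\|\Op(f)\|$ for all $\gamma$ and $\lambda$, and $\eps\Gamma$ becomes dense as $\eps\to0$. Hence $f=\Ord(\kappa^2)$. The shift in the definition of $h^{\mathrm W}$ does not affect $h_0$, whose $r$-dependent part sits at $z=0$. It thus suffices to compute $\sigma(h_\alpha)$ for $|\alpha|=1$.

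Multiplying \eqref{rec} by $\varphi^*$ gives $\sigma(h_\alpha)=\varphi^*\sigma(R_\alpha)$. To first order in $\kappa$ we have $a_j=\frac\mu2B_{lj}(r)z_l$ and $\Phi_\beta=\frac\mu2B_{lj}(r)\beta_lz_j$. Inserting these into \eqref{local} and \eqref{prod}, and using the antisymmetry of $B$, we obtain
\[
\sum_{|\alpha|=1}\kappa^\alpha\sigma(R_\alpha)=i\eps\,\partial_l\phi\,\partial_l\varphi-\tfrac{i\mu}2B_{lj}\bigl(\partial_j\Hper+\partial_jE\bigr)\partial_l\varphi .
\]
Take the scalar product with $\varphi$ and use $(\partial_j\Hper-\partial_jE)\varphi=-(\Hper-E)\partial_j\varphi$. With $\mu=\eps\lambda$, the result is $\eps\,h_{\mathrm{eff},1}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BDT} V.~V. Belov, S.~Yu. Dobrokhotov and T.~Ya. Tudorovskiy, Operator separation of variables for adiabatic problems in quantum and wave mechanics, arXiv:math-ph/0503041.
\bibitem{Blount} E.~I. Blount, Bloch electrons in a magnetic field, \emph{Phys. Rev.} 126 (1962), 1636--1653.
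\bibitem{CHP} H.~D. Cornean, B.~Helffer and R.~Purice, A fresh look at the Peierls--Onsager substitution, arXiv:2601.16745.
\bibitem{CIP} H.~D. Cornean, V.~Iftimie and R.~Purice, Peierls substitution and magnetic pseudo-differential calculus, arXiv:1507.06114.
\bibitem{CPT} H.~D. Cornean, G.~Peluso and M.~H. Thorn, Almost invariant subspaces in the topologically non-trivial setting: a pedestrian approach, arXiv:2610.16393.
\bibitem{DL} G.~De Nittis and M.~Lein, Applications of magnetic $\Psi$DO techniques to SAPT, \emph{Rev. Math. Phys.} 23 (2011), 233--260; arXiv:1006.3103.
\bibitem{DLS} G.~De Nittis, M.~Lein and M.~Seri, A magnetic pseudodifferential calculus for operator-valued and equivariant operator-valued symbols, arXiv:2210.05731.
\bibitem{DGR} M.~Dimassi, J.-C. Guillot and J.~Ralston, On effective Hamiltonians for adiabatic perturbations of magnetic Schr\"odinger operators, arXiv:math-ph/0401017.
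\bibitem{Kohn} W.~Kohn, Theory of Bloch electrons in a magnetic field: the effective Hamiltonian, \emph{Phys. Rev.} 115 (1959), 1460--1478.
\bibitem{Lein} M.~Lein, Two-parameter asymptotics in magnetic Weyl calculus, \emph{J. Math. Phys.} 51 (2010), 123519.
\bibitem{Luttinger} J.~M. Luttinger, The effect of a magnetic field on electrons in a periodic potential, \emph{Phys. Rev.} 84 (1951), 814--817.
\bibitem{MP} M.~M\u{a}ntoiu and R.~Purice, The magnetic Weyl calculus, \emph{J. Math. Phys.} 45 (2004), 1394--1417.
\bibitem{Nenciu91} G.~Nenciu, Dynamics of band electrons in electric and magnetic fields: rigorous justification of the effective Hamiltonians, \emph{Rev. Mod. Phys.} 63 (1991), 91--127.
\bibitem{Nenciu02} G.~Nenciu, On asymptotic perturbation theory for quantum mechanics: almost invariant subspaces and gauge invariant magnetic perturbation theory, \emph{J. Math. Phys.} 43 (2002), 1273--1298.
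\bibitem{Panati} G.~Panati, Triviality of Bloch and Bloch--Dirac bundles, \emph{Ann. Henri Poincar\'e} 8 (2007), 995--1011.
\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel, Effective dynamics for Bloch electrons: Peierls substitution and beyond, \emph{Commun. Math. Phys.} 242 (2003), 547--578.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.
\bibitem{Simon} B.~Simon, Maximal and minimal Schr\"odinger forms, \emph{J. Operator Theory} 1 (1979), 37--47.
\bibitem{SB} X.~Sun and C.~Bischof, A basis-kernel representation of orthogonal matrices, \emph{SIAM J. Matrix Anal. Appl.} 16 (1995), 1184--1196.
\bibitem{Teufel} S.~Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics}, Lecture Notes in Mathematics 1821, Springer, 2003.
\end{thebibliography}

\end{document}
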